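# A short proof of the Frenkel–Mukhin theorem on $\operatorname{Rep}U_q\widehat{\mathfrak{gl}}_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel and Mukhin identified the stable Grothendieck rings of quantum affine $\mathfrak{gl}_N$ (generic, restricted and small) with the coordinate rings of three groups of unipotent matrices. They also identified the Frobenius pullbacks with the coefficients of a determinant. We give a short proof, over $\mathbb Z$ and for roots of unity of every order. One explicit family of modules supplies both the fundamental modules and the Frobenius pullbacks. The rest is a comparison of leading terms and the multiplicativity of the determinant.

## 1. Introduction

**Previous work.** The theorem, stated in §2, is the main result of [FM]. The proof given there is the only proof of the whole statement that I know. Ariki [A] and Grojnowski [G] obtained analogues of its top and bottom rows for affine Hecke algebras. Varagnolo and Vasserot [VV] related the top two rows, as complex vector spaces, to Hall algebras by geometric methods. Lam and Pylyavskyy [LP, L] studied the Hopf algebra of the middle row combinatorially, as the ring of loop symmetric functions.

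**What is new.** The contribution is the proof, which replaces the four main steps of [FM] as follows.

| Step | In [FM] | Here |
|---|---|---|
| Characters of fundamental modules | Three presentations, universal $R$-matrix, evaluation map, Gelfand–Zetlin bases (§§2–4) | Formula (2) on strings $z,q^{-2}z,\dots$ |
| Existence and characters of Frobenius pullbacks | Lusztig's Frobenius map, rewritten in Drinfeld generators and extended to $\mathfrak{gl}_N$ (§9) | The same formula on orbits $z\epsilon^{2\mathbb Z}$ |
| Identification with the determinant | Hall algebra of the cyclic quiver, its centre, its dual and its action (§§10–11) | $\det(AB)=\det A\det B$ |
| Basis of the bottom row | Steinberg-type tensor product theorem | Leading terms |

We take definitions from [FM], but no results. The quoted inputs, listed in §3, are four background facts about $\widehat{\mathfrak{sl}}_N$, on which [FM] also relies, and the basic properties of Hall–Littlewood polynomials.

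Formula (2) is a form of the Ginzburg–Vasserot polynomial representation [GV, V], whose integral form appears in [S]. We verify it directly. The bidiagonal matrices of §5 are the whirls of [LP]. Their product is the difference Miura transformation of [FR1]; see also [FL]. For a geometric construction of quantum Frobenius maps, see [YZ].

## 2. Definitions and statement

### The algebra

Let $v$ be an indeterminate, $\mathcal A=\mathbb C[v^{\pm1}]$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. The quantum loop algebra of $\mathfrak{gl}_N$ over $\mathbb C(v)$ has generators $K_i^{\pm1},p_{i,n}$ ($1\le i\le N$, $n\ne0$) and $E_{j,n},F_{j,n}$ ($1\le j<N$, $n\in\mathbb Z$). They are the generators of [FM], rescaled:
$$K_i=t_i,\qquad p_{i,n}=ng_{i,n}/[n],\qquad E_{j,n}=v^{-jn}x^+_{j,n},\qquad F_{j,n}=v^{-jn}x^-_{j,n}.$$
Put $E_j(z)=\sum_nE_{j,n}z^{-n}$ and
$$Q_i^\pm(u)=\exp\Big(-\sum_{n>0}\frac{p_{i,\pm n}u^{\pm n}}n\Big),\qquad
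\sum_n\psi^\pm_{j,n}u^n=\Big(\frac{K_j}{K_{j+1}}\Big)^{\pm1}\frac{Q_j^\pm(v^{-2}u)\,Q_{j+1}^\pm(v^2u)}{Q_j^\pm(u)\,Q_{j+1}^\pm(u)}.$$
The relations are as follows.

**(R1)** The $K_i$ and $p_{i,n}$ commute. With $c=\delta_{ij}-\delta_{i,j+1}$, we have $K_iE_{j,m}K_i^{-1}=v^cE_{j,m}$ and $[p_{i,n},E_{j,m}]=cE_{j,m+n}$. The same holds for $F$ with $-c$.

**(R2)** $[E_{j,n},F_{k,m}]=\delta_{jk}(\psi^+_{j,n+m}-\psi^-_{j,n+m})/(v-v^{-1})$.

**(R3)** $E_j(z)$ and $E_k(w)$ commute if $|j-k|>1$, and
$$(v^{-1}z-vw)E_j(z)E_j(w)=(vz-v^{-1}w)E_j(w)E_j(z),$$
$$(z-w)E_j(z)E_{j+1}(w)=(v^{-1}z-vw)E_{j+1}(w)E_j(z).$$

**(R4)** If $|j-k|=1$, then
$$E_{j,n}E_{j,n'}E_{k,m}-[2]E_{j,n}E_{k,m}E_{j,n'}+E_{k,m}E_{j,n}E_{j,n'}+(n\leftrightarrow n')=0.$$

The $F$'s satisfy (R3) and (R4) with all products reversed.

The restricted form $U_N$ is the $\mathcal A$-subalgebra generated by the divided powers $E^{(r)}_{j,n}=E_{j,n}^r/[r]!$ and $F^{(r)}_{j,n}=F_{j,n}^r/[r]!$, together with the *Cartan generators* $K_i^{\pm1}$, $\left[{K_i\atop r}\right]$, $p_{i,n}$.

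Let $\Bbbk=\mathbb C(v)$ and $q=v$, or let $\Bbbk=\mathbb C$ and $q\in\mathbb C^\times$. Put $U_{N,q}=\Bbbk\otimes_{\mathcal A}U_N$, where $v\mapsto q$. Call $q$ *generic* if it is not a root of unity.

### Modules and characters

A *configuration* is a tuple $Z=(Z_1,\dots,Z_N)$ of finite multisets of nonzero scalars. We call $Z_i$ its $i$-th *box*. Its *weight* is $(|Z_1|,\dots,|Z_N|)$ and its *degree* is $\sum|Z_i|$. Weights are ordered by dominance. A configuration assigns values to the Cartan generators, and is determined by these values:
$$K_i\mapsto q^{|Z_i|},\qquad \left[{K_i\atop r}\right]\mapsto\left[{|Z_i|\atop r}\right]_q,\qquad p_{i,n}\mapsto\sum_{z\in Z_i}z^n.\tag{1}$$
Thus $Q_i^\pm(u)\mapsto\prod_{z\in Z_i}(1-(zu)^{\pm1})$.

Fix $a\in\mathbb C^\times$. Let $\mathcal C_N(q,a)$ be the category of finite-dimensional weight modules over $U_{N,q}$ whose joint generalized Cartan eigenvalues all come from configurations in $aq^{2\mathbb Z}$. Its Grothendieck group $R_N=R_N(q,a)$ is graded by degree.

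Attach a variable $\Lambda_{i,n}$ to the point $aq^{2n}$ in box $i$. Here $n$ is read modulo the order of $q^2$ when that order is finite. A configuration $Z$ then becomes a monomial $\Lambda^Z$. The *character* $\chi(V)$ is the sum of the $\Lambda^Z$, counted with the dimensions of the generalized eigenspaces.

A *highest weight vector* is a joint eigenvector of the Cartan generators killed by all $E^{(r)}_{j,n}$ with $r>0$. Call $Z$ *dominant* if $q^2Z_{j+1}\subseteq Z_j$ for all $j$. Equivalently,
$$\Lambda^Z=\prod_{r,n}\omega_{r,n}^{\,c_{r,n}},\qquad \omega_{r,n}=\Lambda_{1,n}\Lambda_{2,n-1}\cdots\Lambda_{r,n-r+1},\qquad c_{r,n}\ge0.$$
The exponents are unique: $c_{r,n}$ is the multiplicity of $aq^{2(n-r+1)}$ in $Z_r\setminus q^2Z_{r+1}$, where $Z_{N+1}=\emptyset$. Let $t_{r,n}$ be the class of the *fundamental module*, the simple module with highest monomial $\omega_{r,n}$.

### The structures

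Let $\epsilon^2$ have order $l$. The following definitions are those of [FM]. That they make sense is part of what we prove.

*Product.* For generic $q$ it comes from the tensor product. At a root of unity it is defined by requiring $\chi$ to be multiplicative.

*Coproduct.* For $N=N'+N''$, restrict to the commuting actions of $U_{N',q}$ and $U_{N'',q}$ given by the first $N'$ and last $N''$ indices. This gives $\Delta:R_N\to R_{N'}\otimes R_{N''}$.

*Specialization.* The map $R_N(v,a)\to R_N(\epsilon,a)$ reduces a $U_N$-stable $\mathcal A$-lattice in a simple module at $v=\epsilon$.

*Frobenius pullback.* Put $\eta=\epsilon^{l^2}\in\{\pm1\}$ and $z^*=(-1)^{l-1}z^l$. The pullback of a weight module $V$ over $U_{N,\eta}$ is the same space with the following action of $U_{N,\epsilon}$.

- Weights are multiplied by $l$, and $Q_i^\pm(u)$ acts as $Q_i^\pm(u^*)$.
- $E^{(r)}_{j,n}$ acts as $E^{(r/l)}_{j,n}$ if $l\mid r$, and as $0$ otherwise. The same holds for $F$.

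Our rescaling absorbs the signs in [FM, §9.1]. Pulling back simple modules gives $\operatorname{Fr}^*:R_N(\eta,a^*)\to R_N(\epsilon,a)$. Let $I_N$ be the ideal generated by the pullbacks of positive degree.

*The small algebra.* For $l\ge2$, let $U_N^{\rm fin}\subset U_{N,\epsilon}$ be generated by the $K_i^{\pm1},E_{j,n},F_{j,n}$ and the $p_{i,n}$ with $l\nmid n$. Highest weight vectors are defined using these generators. Call a dominant $Z$ *acyclic* if $\min_nc_{r,n}=0$ for each $r$.

Let $R_N^{\rm fin}$ be spanned by the classes of finite-dimensional simple $U_N^{\rm fin}$-modules whose highest weight comes from an acyclic $Z$. Its operations are transported from $R_N(\epsilon,a)/I_N$ by matching simple modules with the same acyclic highest weight. For $l=1$ only the empty configuration is acyclic, and we put $R_N^{\rm fin}=\mathbb Z$.

*The limit.* Let $R_\infty=\varinjlim R_N$ along $t_{r,n}\mapsto t_{r,n}$. The other structures pass to the limit degree by degree.

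### The theorem

Let $G_\infty$ be the group scheme of lower unitriangular matrices $(M_{ij})_{i,j\in\mathbb Z}$. Let $G_l$ be its subgroup defined by $M_{i+l,j+l}=M_{ij}$. Their coordinate rings are polynomial rings in the $M_{n,n-r}$, $r>0$, with $n\in\mathbb Z$ and $n\in\mathbb Z/l$ respectively. Give $M_{n,n-r}$ degree $r$.

Fold $M\in G_l$ into an $l\times l$ matrix of power series, and define $D_r$ by
$$\overline M_{ij}=\sum_{s\ge0}M_{i+sl,j}\tau^s\quad(1\le i,j\le l),\qquad \det\overline M=1+\sum_{r>0}D_r\tau^r.$$
Folding is multiplicative. Hence $\mathbb Z[D_1,D_2,\dots]$ is a Hopf subalgebra, and the equations $D_r=0$ define a subgroup $G_l^1$. In [FM] the three groups are written $\widetilde{SL}{}^-_\infty$, $\widetilde{GL}{}^-_l$ and $\widetilde{SL}{}^-_l$.

**Theorem (Frenkel–Mukhin).** *The assignment $M_{n,n-r}\mapsto t_{r,n}$ gives a commutative diagram of Hopf algebras over $\mathbb Z$:*
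$$\begin{array}{ccc}
\mathbb Z[G_\infty]&\xrightarrow{\ \sim\ }&R_\infty(v,a)\\
\downarrow&&\downarrow\\
\mathbb Z[G_l]&\xrightarrow{\ \sim\ }&R_\infty(\epsilon,a)\\
\downarrow&&\downarrow\\
\mathbb Z[G_l^1]&\xrightarrow{\ \sim\ }&R_\infty^{\rm fin}.
\end{array}$$
*The left arrows restrict functions. The upper right arrow is specialization. The lower right arrow is the quotient by the ideal generated by the Frobenius pullbacks of positive degree. The pullbacks span $\mathbb Z[D_1,D_2,\dots]$, and*
$$\operatorname{Fr}^*(t_{r,0})=(-1)^{r(l-1)}D_r.$$
*The top isomorphism holds with any generic $q$ in place of $v$.*

Two details differ from the arXiv version of [FM]. The sign printed in its §11.3 is $(-1)^{l+r}$, which is incorrect for odd $l$. Also, the second index of $t$ must be the row index of $M$, as it is in the matrix displayed in its §6.1.

## 3. Quoted facts and highest weights

The first four facts concern $\widehat{\mathfrak{sl}}_N$. We state them in our generators.

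**(T) Triangular decomposition** [CP2, Prop. 6.1]. Let $U^-,U^0,U^+\subset U_N$ be generated by the $F^{(r)}_{j,n}$, the Cartan generators and the $E^{(r)}_{j,n}$ respectively. Every product of divided powers lies in $U^-U^0U^+$.

**(P) Drinfeld polynomials** [CP1, §12.2; CP2, Thms. 2.1, 8.2; FM0, Thm. 2.4]. On a highest weight vector of a finite-dimensional weight module, the eigenvalue of $Q_j^+(u)/Q_{j+1}^+(q^2u)$ is a polynomial.

**(M) Multiplicativity** [FR2]. For generic $q$, the joint generalized eigenvalues of the elements $p_{j,n}-q^{2n}p_{j+1,n}$, taken together with the weights, add under tensor products.

The standard coproduct [DF] extends that of $\widehat{\mathfrak{sl}}_N$, with $K_i$ group-like and the central elements $\sum_ip_{i,n}$ primitive. For generic $q$, these central elements and the elements in (M) span all the $p_{i,n}$. So (M), applied to simple factors, gives $\chi(V\otimes V')=\chi(V)\chi(V')$.

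**(N) Nilpotence.** On a finite-dimensional $U_N^{\rm fin}$-module where the $K_i$ are diagonalizable with eigenvalues in $\epsilon^{\mathbb Z}$, all sufficiently long words in the $F_{j,n}$ vanish. Indeed, its composition factors over the small algebra of $\widehat{\mathfrak{sl}}_N$ are restrictions of weight modules, up to sign characters [FM0, Thm. 2.6, Prop. 2.7, Rem. 2.8]. We use (N) only for the uniqueness statements in Step 5.

**(H) Hall–Littlewood polynomials** [Mac, III.1–2]. Put
$$\theta(z,w)=\frac{vz-v^{-1}w}{z-w},\qquad H_{\mathbf n}=\sum_{\sigma\in S_r}\sigma\Big(z_1^{n_1}\cdots z_r^{n_r}\prod_{i<j}\theta(z_i,z_j)\Big).$$
Then $H_{\mathbf 0}=[r]!$. For $n_1\ge\dots\ge n_r$, the elements $H_{\mathbf n}/\prod_m[\#\{i:n_i=m\}]!$ form an $\mathcal A$-basis of the symmetric Laurent polynomials.

**Lemma 1.** *A simple module $V\in\mathcal C_N(q,a)$ has character $\Lambda^Z+(\text{terms of lower weight})$ with $Z$ dominant. It is determined by $Z$, and $\operatorname{End}V=\Bbbk$. We write $V=L(Z)$.*

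*Proof.* We first show that $[p_{i,n},U^-]\subset U^-$ (compare [CP2, §4]). Fix $j$. Consider the $\mathbb C(v)$-algebra on generators $F_m=F_{j,m}$ subject only to their quadratic relation. That relation straightens any word into words $F_{n_r}\cdots F_{n_1}$ with $n_1\ge\dots\ge n_r$.

The linear map $F_{n_r}\cdots F_{n_1}\mapsto H_{\mathbf n}$, defined on all words, respects the relation because $(v^{-1}z-vw)\theta(z,w)$ is skew-symmetric. By (H) it is injective and sends the ordered products of divided powers to an $\mathcal A$-basis of the symmetric Laurent polynomials. It turns the derivation $F_m\mapsto F_{m+n}$ into multiplication by $\sum z_i^n$. So this derivation preserves the $\mathcal A$-span of those products, which proves the claim.

Now choose a joint eigenvector $w\in V$ of maximal weight, with configuration $Z$. By (T) and the claim, $U^-w$ spans a submodule, hence all of $V$. This gives the form of $\chi(V)$, and therefore $\operatorname{End}V=\Bbbk$. By (P), $Z$ is dominant.

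Suppose $(V',w')$ has the same $Z$. The submodule of $V\oplus V'$ generated by $(w,w')$ has a one-dimensional top weight space. It is therefore proper, so it is the graph of an isomorphism. ∎

## 4. One family of modules

Let $X$ be a finite set of nonzero elements in a field that is an $\mathcal A$-algebra. Let $W(X)$ be the space of functions, with values in that field, on the configurations with $Z_1\sqcup\dots\sqcup Z_N=X$.

Write $\theta(S,T)=\prod_{z\in S,w\in T}\theta(z,w)$ and $z_S=\prod_{z\in S}z$. Let $Z^{S\to i}$ be obtained from $Z$ by moving $S$ to box $i$.

**Lemma 2.** *The algebra $U_N$ acts on $W(X)$. The Cartan generators multiply $f(Z)$ by the values (1), and*
$$\begin{aligned}
(E^{(r)}_{j,n}f)(Z)&=\sum_{S\subset Z_j,\ |S|=r}z_S^n\,\theta(S,Z_j\setminus S)\,f(Z^{S\to j+1}),\\
(F^{(r)}_{j,n}f)(Z)&=\sum_{S\subset Z_{j+1},\ |S|=r}z_S^n\,\theta(Z_{j+1}\setminus S,S)\,f(Z^{S\to j}).
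\end{aligned}\tag{2}$$

*Proof.* We may take $v$ and the points of $X$ to be independent indeterminates, since the formulas specialize whenever the points stay distinct. Iterating the case $r=1$ gives (2) for all $r$, because $H_{\mathbf 0}=[r]!$. It remains to check the relations for $r=1$.

Relation (R1) is immediate. Reversing the order of the boxes and inverting $v$ exchanges the $E$'s and $F$'s. So it suffices to check (R3) and (R4) for $E$.

*(R2).* Consider the terms in which $E_j$ moves a point $z$ and $F_k$ moves a different point $w$. Neither move affects the coefficient of the other unless $k=j$ or $k=j-1$. In those cases both orders give the same coefficient, namely $z^nw^m\theta(z,w)$ times
$$\theta(z,Z_j\setminus\{z,w\})\,\theta(Z_{k+1}\setminus\{z,w\},w).$$
So these terms cancel. A point can move twice only if $k=j$. In that case the commutator is multiplication by
$$\sum_{z\in Z_j\cup Z_{j+1}}\pm c_zz^{n+m},\qquad c_z=\theta(z,Z_j\setminus z)\,\theta(Z_{j+1}\setminus z,z),$$
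with sign $+$ on $Z_j$ and $-$ on $Z_{j+1}$. On the other hand, the series $\psi_j^\pm$ are the expansions at $0$ and $\infty$ of
$$\theta(u^{-1},Z_j)\,\theta(Z_{j+1},u^{-1})=\text{const}+(v-v^{-1})\sum_z\frac{\pm c_z}{1-zu}.$$
The two expansions of $1/(1-zu)$ differ by $\sum_{s\in\mathbb Z}z^su^s$. This proves (R2).

*(R3).* We compare terms, replacing the formal variables $z,w$ by the points moved. Distant moves commute. In $E_j(z)E_j(w)$ the coefficient is $\theta(z,w)$ times an expression symmetric in $z,w$, and
$$(v^{-1}z-vw)\theta(z,w)=(vz-v^{-1}w)\theta(w,z).$$
In $E_j(z)E_{j+1}(w)$, the terms moving one point twice are killed by $z-w$. The other terms are those of $E_{j+1}(w)E_j(z)$ multiplied by $\theta(w,z)=(v^{-1}z-vw)/(z-w)$.

*(R4).* The operators $E=E_{j,n}$, $F=F_{j,-n}$ and $K=K_j/K_{j+1}$ satisfy the relations of $U_v(\mathfrak{sl}_2)$. They act on the finite-dimensional space $\operatorname{End}W(X)$ by the adjoint action:
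$$K\cdot y=KyK^{-1},\qquad E\cdot y=Ey-KyK^{-1}E,\qquad F\cdot y=[F,y]K.$$
The vector $y=E_{k,m}$ has weight $-1$ and is killed by $F$. Hence $E^2\cdot y=0$, which is (R4) for $n'=n$. Its commutator with $p_{1,s}+\dots+p_{j,s}$ is (R4) for $n'=n+s$. ∎

We apply Lemma 2 twice. Both applications rest on the identity
$$\theta(z,v^2z)=0.\tag{3}$$

### Strings

By a *lattice* over a principal ideal domain $B$ we mean a finitely generated $U_N$-stable $B$-submodule that is spanned by weight vectors and spans the module over the fraction field. Subquotients inherit lattices. Reducing a lattice modulo a maximal ideal reduces the Cartan eigenvalues. To see this, intersect the lattice with a flag that triangularizes the Cartan generators.

For $1\le r\le N$, put
$$e_{r,n}=\sum_{1\le i_1<\dots<i_r\le N}\Lambda_{i_1,n}\Lambda_{i_2,n-1}\cdots\Lambda_{i_r,n-r+1}.$$

**Lemma 3.** *For every $q$, each product $e_{r_1,n_1}\cdots e_{r_m,n_m}$ is the character of a module in $\mathcal C_N(q,a)$. For $q=v$, the module can be chosen to have an $\mathcal A$-lattice.*

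*Proof.* Work over $\mathbb C(v,s)$, with $s$ a new indeterminate. Take the disjoint union of strings
$$X=\{s^c\,av^{2(n_c-h)}:\ 1\le c\le m,\ 0\le h<r_c\}.$$
Call $Z$ *strict* if $z$ lies in a later box than $v^2z$ whenever both belong to $X$. A one-point move from a non-strict configuration to a strict one must separate such a pair lying in one box. Its coefficient vanishes by (3). So the functions supported on strict configurations form a submodule $W'$. At $s=1$, the strict configurations give exactly the monomials of the required product.

To set $s=1$ we need a lattice. For $B=\mathcal A$ or $\mathbb C(v)[s^{\pm1}]$, let $P_B\subset W(X)$ consist of the functions given, in each weight, by a Laurent polynomial over $B$ symmetric in the points of each box. Formula (2) preserves $P_B$: its output is symmetric in each box and has at most a Vandermonde denominator, which therefore cancels. Also $P_B$ spans $W(X)$, since it is a unital algebra separating configurations.

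For $B=\mathbb C(v)[s^{\pm1}]$ the functions in $P_B$ are $B$-valued, so $P_B$ is a lattice. Reduce $P_B\cap W'\subset P_B$ at $s=1$. This gives modules $V'\subset V$ over $\mathbb C(v)$, and $V'$ has the required character.

The image of $P_{\mathcal A}$ in $V$ is an $\mathcal A$-lattice. It is finitely generated because the partially symmetric Laurent polynomials are finite over the fully symmetric ones, and the latter are constant functions whose values at $s=1$ lie in $\mathcal A$. Thus $V'$ has an $\mathcal A$-lattice too. Reducing it at $v=q$ handles every $q\in\mathbb C^\times$. ∎

### Orbits

For $q=\epsilon$, put $\pi_i=\prod_{n\in\mathbb Z/l}\Lambda_{i,n}$.

**Lemma 4.** *For every simple $V\in\mathcal C_N(\eta,a^*)$, the Frobenius formulas define a module in $\mathcal C_N(\epsilon,a)$. Its character is obtained from $\chi(V)$ by $\Lambda_{i,0}\mapsto\pi_i$.*

*Proof.* Take distinct $b_1,\dots,b_d\in\mathbb C^\times$. The set $O_c=\{z:z^*=b_c\}$ is an orbit under multiplication by $\epsilon^2$. At $v=\epsilon$ we have
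$$z_{O_c}=b_c,\qquad \prod_{z\in O_c}(1-(zu)^{\pm1})=1-(b_cu^*)^{\pm1},\qquad \theta(O_c,O_{c'})=\eta\quad(c\ne c').\tag{4}$$
The last identity holds because $\theta(z,w)=\epsilon(z-\epsilon^{-2}w)/(z-w)$ and $\epsilon^{-2}$ permutes $O_{c'}$.

Let $X=\bigcup_cO_c$. If a union of orbits is split as $S\sqcup T$, then by (3) we have $\theta(S,T)=0$ unless $S$ and $T$ are unions of orbits. So restricting functions to the configurations whose boxes are unions of orbits gives a quotient module of $W(X)$. In this quotient, (2) moves only whole orbits.

At $v=\eta$ the function $\theta$ is the constant $\eta$. By (4), the quotient is therefore exactly the Frobenius pullback of the $U_{N,\eta}$-module $W(\{b_1,\dots,b_d\})$.

Identify this space with $(\mathbb C^N)^{\otimes d}$. The matrices of both actions are Laurent polynomials in the $b_c$. All relations therefore persist when we put $b_1=\dots=b_d=a^*$.

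After this substitution, the Cartan generators of $U_{N,\eta}$ are scalars on each weight space. Its divided powers act on each weight space as nonzero multiples of the usual divided powers of $\mathfrak{gl}_N$. So the submodules are the $\mathfrak{gl}_N$-submodules. As $d$ varies, we obtain a simple submodule for every partition with at most $N$ parts. By Lemma 1, these are all the simple objects of $\mathcal C_N(\eta,a^*)$.

Each such submodule is stable under the pulled-back action. The middle identity of (4) gives its character. ∎

## 5. Proof of the theorem

### Step 1. The rings

By Lemma 1, $\chi$ is injective. Each dominant $\Lambda^Z$ is the top term of exactly one monomial in the $e_{r,n}$. So $L(Z)$ exists, as a composition factor of a module from Lemma 3. We use the following principle twice.

> (∗) Suppose that for each dominant $Z$ we have $x_Z\in R_N$ with $\chi(x_Z)=\Lambda^Z+(\text{terms of lower weight})$. Then the $x_Z$ form a $\mathbb Z$-basis of $R_N$.

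Indeed, by Lemma 1, $x_Z-[L(Z)]$ is a combination of simple classes of lower weight, and each degree contains only finitely many weights.

By (∗) and Lemma 3, the monomials in the $e_{r,n}$ form a basis of $\chi(R_N)$. The only dominant monomial of $e_{r,n}$ is $\omega_{r,n}$, so a module with character $e_{r,n}$ is simple. Hence $\chi(t_{r,n})=e_{r,n}$, and $R_N$ is the polynomial ring on the $t_{r,n}$ with $r\le N$. For generic $q$ its product is the tensor product, by (M).

### Step 2. The top two rows

Let $G=G_\infty$ for generic $q$, and $G=G_l$ for $q=\epsilon$. Define a ring map $\phi_N:\mathbb Z[G]\to R_N$ by $M_{n,n-r}\mapsto t_{r,n}$, where $t_{r,n}=0$ for $r>N$. By Step 1 it is bijective in degrees at most $N$. In the limit we get $\mathbb Z[G]\cong R_\infty$.

Let $B_i\in G$ be the bidiagonal matrix with $(n,n-1)$ entry $\Lambda_{i,n}$. The $(n,n-r)$ entry of $B_1\cdots B_N$ is $e_{r,n}$. Therefore
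$$\chi(\phi_Nf)=f(B_1B_2\cdots B_N)\qquad\text{for all }f\in\mathbb Z[G].\tag{5}$$

Simple modules have only scalar endomorphisms, so composition factors over $U_{N',q}\otimes U_{N'',q}$ are outer tensor products of simple modules. Thus $\Delta$ is defined. On characters it separates the variables with $i\le N'$ from the rest. In (5) this brackets the product as $(B_1\cdots B_{N'})(B_{N'+1}\cdots B_N)$, so
$$\Delta\circ\phi_N=(\phi_{N'}\otimes\phi_{N''})\circ\Delta_G.$$
Hence $\Delta$ stabilizes, and $\mathbb Z[G]\cong R_\infty$ is an isomorphism of graded bialgebras. It transports the antipode of $\mathbb Z[G]$.

### Step 3. Specialization

For $q=v$, each $L(Z)$ inherits an $\mathcal A$-lattice from Lemma 3. Reducing any lattice at $v=\epsilon$ changes the character by reading $n$ modulo $l$ in $\Lambda_{i,n}$. So specialization is the ring map $t_{r,n}\mapsto t_{r,\,n\bmod l}$. This is restriction of functions from $G_\infty$ to $G_l$.

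### Step 4. The determinant

Let $q=\epsilon$. The matrix $\overline{B_i}-1$ is the matrix of an $l$-cycle with weights whose product is $\pi_i\tau$. Thus $\det\overline{B_i}=1+(-1)^{l-1}\pi_i\tau$. By (5),
$$1+\sum_{r>0}\chi(\phi_ND_r)\tau^r=\det(\overline{B_1}\cdots\overline{B_N})=\prod_{i=1}^N\big(1+(-1)^{l-1}\pi_i\tau\big).$$

By Lemma 4, $\operatorname{Fr}^*$ is a ring map, and $f_r:=\operatorname{Fr}^*(t_{r,0})$ has character $\sum_{i_1<\dots<i_r}\pi_{i_1}\cdots\pi_{i_r}$. Comparing coefficients gives
$$f_r=(-1)^{r(l-1)}\phi_N(D_r)$$
for every $N$. The $t_{r,0}$ generate $R_N(\eta,a^*)$ by Step 1. So $\operatorname{Fr}^*$ stabilizes, and in the limit its image is $\mathbb Z[D_1,D_2,\dots]$.

It follows that $\phi_N$ induces a map $\mathbb Z[G_l^1]\to R_N/I_N$ that is bijective in degrees at most $N$. In the limit it is an isomorphism of quotient Hopf algebras.

### Step 5. The small algebra

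It remains to identify $R_N/I_N$ with $R_N^{\rm fin}$. For $l=1$ both are $\mathbb Z$, so let $l\ge2$.

The top term of $\chi(f_r)$ is $\pi_1\cdots\pi_r=\prod_n\omega_{r,n}$. Every dominant monomial is uniquely an acyclic one times a product of these top terms. By (∗), the elements
$$[L(Z)]\,f_1^{m_1}\cdots f_N^{m_N}\qquad(Z\text{ acyclic},\ m_r\ge0)$$
form a basis of $R_N$. Hence the $[L(Z)]$ with $Z$ acyclic form a basis of $R_N/I_N$. We check that the same set of $Z$ indexes the simple classes spanning $R_N^{\rm fin}$.

*Existence.* Let $w$ be the highest weight vector of $L(Z)$. Any simple quotient of $U_N^{\rm fin}w$ is finite-dimensional and has the required highest weight.

*Uniqueness.* Let $S$ be a finite-dimensional simple module with such a highest weight vector $w$. Let $J$ be the span of the nonempty words in the $F_{j,n}$. By (R1) and (R2), $S=\mathbb Cw+JS$. By (N), $JS\ne S$. So $S/JS$ is a line, and the Cartan action on it recovers the highest weight.

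If $(S',w')$ has the same highest weight, the module $T=U_N^{\rm fin}(w,w')$ satisfies $\dim T/JT\le1$. So $T\ne S\oplus S'$, and $T$ is the graph of an isomorphism.

*Distinctness.* By finite Fourier inversion, the values of $p_{i,1},\dots,p_{i,l-1}$ determine the multiplicities in $Z_i$ up to a common additive constant. The highest weight thus determines the $c_{r,n}$ up to constants depending only on $r$. The condition $\min_nc_{r,n}=0$ fixes these constants.

Matching highest weights therefore gives $R_N/I_N\cong R_N^{\rm fin}$. Together with Step 4, this gives the bottom row and the lower square, and completes the proof. ∎
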